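# Linear powers of 2-regular algebraic sets and the Herzog–Hibi–Ohsugi conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two problems posed by Herzog, Hibi and Ohsugi in 2009. First, if a radical ideal over a perfect field is generated by quadrics and has a linear resolution, then all its powers have linear resolutions. They had asked this in the Cohen–Macaulay case. Second, their conjecture that all powers of the cover ideal $J$ of a chordal graph are componentwise linear is false. We prove that it holds for strongly chordal graphs, and that its numerical consequence $\operatorname{reg}J^k=k\operatorname{reg}J$ holds for all chordal graphs.

## 1. Introduction

Let $S$ be a standard graded polynomial ring over a field $\Bbbk$, with graded maximal ideal $\mathfrak m$. An ideal has *linear powers* if all its powers have linear resolutions. It is *componentwise linear* if, for each $d$, its elements of degree $d$ generate an ideal with a linear resolution.

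### Quadrics with linear resolution

An ideal with a linear resolution need not have linear powers. Terai and Sturmfels gave radical examples generated by cubics (see [St]). Conca [C] gave a non-radical example generated by quadrics, with $S/I$ Cohen–Macaulay of minimal multiplicity. Herzog, Hibi and Ohsugi [HHO, Introduction] wrote that "the best one could hope" is that every *reduced* Cohen–Macaulay ideal of minimal multiplicity has linear powers.

For quadrics with a linear resolution, linear powers were known in the following main cases:

- ideals with $\dim S/I\le1$ (see [CH]);
- monomial ideals, by Herzog, Hibi and Zheng [HHZ];
- ideals of irreducible varieties of minimal degree, and ideals of 2-minors of $2\times n$ matrices of linear forms of the expected codimension, by Bruns, Conca and Varbaro [BCV]. See also [CHV] and [Sa] for scrolls.

We prove the statement hoped for in [HHO], without the Cohen–Macaulay hypothesis.

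**Theorem A.** *Let $I\subset S$ be a graded ideal with $S/I$ geometrically reduced, for example a radical ideal over a perfect field. If $\operatorname{reg}I\le2$, then $\operatorname{reg}I^k\le 2k$ for all $k\ge1$. In particular, if $I$ has a 2-linear resolution, then $I$ has linear powers.*

Cohen–Macaulay ideals of minimal multiplicity have regularity at most 2, so they are covered. By the examples above, reducedness cannot be dropped and quadrics cannot be replaced by cubics.

### Chordal graphs

The *cover ideal* of a graph $G$ with at least one edge is $J(G)=\bigcap_{uv\in E(G)}(x_u,x_v)$. Francisco and Van Tuyl [FVT] proved that it is componentwise linear when $G$ is chordal. The Herzog–Hibi–Ohsugi conjecture [HHO, Conjecture 2.5] asserts the same for all powers.

The conjecture was proved for Cohen–Macaulay chordal graphs and star graphs [HHO], generalized star graphs [Mo], trees [KK], and further special families [HHM, HM]. See [HVT] for a survey. The next three results hold over every field.

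**Theorem B.** *There is a chordal graph $G$ on 12 vertices such that $J(G)^k$ is not componentwise linear for any $k\ge2$.*

**Theorem C.** *If $G$ is strongly chordal, then every power of $J(G)$ has linear quotients and is componentwise linear.*

Strongly chordal graphs include all forests, block graphs and interval graphs. They are not the only chordal graphs satisfying the conjecture, and we do not classify those.

**Theorem D.** *Let $G$ be any chordal graph, and let $d$ be the largest size of a minimal vertex cover. Then $\operatorname{reg}J(G)^k=kd$ for all $k\ge1$.*

Sections 2–4 prove Theorem A. We degenerate certain nonlinear components by projecting from a general point, and show that all powers of the ideal stay flat. When no such component remains, we show that $\mathfrak m$ annihilates $H^0_{\mathfrak m}(S/I^k)_{2k-1}$. The first step is in the spirit of [CHV], and the second is modelled on the treatment of products of linear ideals in [CH]. Section 5 is independent and proves Theorems B–D.

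## 2. Preliminaries

Betti numbers are unchanged by field extension, so in Sections 2–4 we assume $\Bbbk$ is algebraically closed. Write $S=\operatorname{Sym}E^*$ with $\dim E=n$. A *cone* is a reduced closed subset $X\subset E$ stable under scalars. It is *2-regular* if $\operatorname{reg}I_X\le2$.

For a finitely generated graded module $N$ and a general linear form $\ell$, [CH, Proposition 1.2] gives
$$\operatorname{reg}N=\max\big(\operatorname{reg}N/\ell N,\ \sup\{j:H^0_{\mathfrak m}(N)_j\ne0\}\big).\tag{1}$$
In particular, an ideal of regularity at most $q$ agrees with its saturation in degrees $\ge q$.

If $\mathfrak a$ is an ideal of a ring $A$ and $y$ is a set of variables, then as $A$-modules
$$A[y]/(\mathfrak a,y)^k=\bigoplus_{|\alpha|<k}y^\alpha\,A/\mathfrak a^{k-|\alpha|}.\tag{2}$$
The same holds with $A[[y]]$ in place of $A[y]$.

### Varieties of minimal degree

By the del Pezzo–Bertini theorem ([EH]; see also [E, Chapter 6]), a nonlinear irreducible cone $Y$ of minimal degree is defined in its span by one of the following:

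- an irreducible quadric;
- the 2-minors of a 1-generic $2\times(e+1)$ matrix of linear forms, $e\ge2$ (*scroll case*);
- the 2-minors of a symmetric $3\times3$ matrix with six independent linear entries (*Veronese case*).

Here *1-generic* means that no entry vanishes after any invertible row and column operations. For every $e\geq1$, the 2-minors of such a $2\times(e+1)$ matrix generate a prime ideal of codimension $e$ and degree $e+1$.

The singular locus of $Y$ is a linear space $V$, its *vertex*, and $Y+V=Y$. In the two matrix cases, $V$ is the zero locus of the entries.

### Tree presentations

A *tree presentation* of a cone $X$ consists of a finite tree $\Gamma$ and the following data.

- For each node $i$, a *piece* $Y_i$: an irreducible cone, possibly linear, of minimal degree in its span $L_i$. We require $X=\bigcup Y_i$.
- For each edge $ij$, a *joint*: a linear space $\Lambda_{ij}\subset Y_i\cap Y_j$. We require that the spans of the pieces on the two sides of the edge meet exactly in $\Lambda_{ij}$.

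Eisenbud, Green, Hulek and Popescu [EGHP, Theorem 0.4] proved that $X$ is 2-regular if and only if it is the union of a *linearly joined* sequence of varieties of minimal degree. This means that each member meets the union of the earlier ones in the intersection of their spans. Attach each member to an earlier one containing that linear space. We obtain the following restatement.

> A cone is 2-regular if and only if it has a tree presentation. One can take the pieces to be its irreducible components.

The span of $X$ is $\bigoplus L_i$ modulo the identifications along the joints. Hence linear maps on the $L_i$ that agree on the joints glue. A point of $L_i\cap L_j$ lies in every joint on the path from $i$ to $j$.

For each $i$ there is a linear retraction $E\to L_i$ sending each branch of $\Gamma$ at $i$ into the corresponding joint. We use it to regard polynomials on $L_i$ as elements of $S$. With this convention:

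$(*)$ *A polynomial on $L_i$ that vanishes on the joints of $Y_i$ vanishes on $L_j$ for all $j\ne i$.*

Put $\delta(X)=\sum_i(\deg Y_i-1)$. This depends only on $X$, since the nonlinear pieces are exactly the nonlinear components.

### A local model

**Lemma 2.1.** *Let $A$ be a $\Bbbk$-algebra with ideals $\mathfrak s,\mathfrak a$. Let $u=(u_0,\dots,u_m)$ and $v=(v_0,\dots,v_m)$ be variables, $m\geq 1$, and let $D$ be the ideal of 2-minors of the matrix with rows $u,v$. Put*
$$\mathfrak J=D+(u)\mathfrak s+\mathfrak a\subset A[u,v].$$
*Then $v_0$ is a nonzerodivisor modulo $\mathfrak J^k$ for every $k$.*

*Proof.* Grade by degree in $u$, and fix a degree $d$. Let $F_j$ be the degree $d$ part of $D^j\subset\Bbbk[u,v]$. Thus $F_0\supset F_1\supset\dots\supset F_{d+1}=0$.

The degree $d$ part of $D^j(u)^i$ is $F_j$ if $i+j\le d$, and is zero otherwise. So the degree $d$ part of $\mathfrak J^k$ has the form $\sum_jF_j\otimes_\Bbbk\mathfrak c_j$ for ideals $\mathfrak c_j\subset A$. Since the $F_j$ decrease, we may assume that the $\mathfrak c_j$ increase.

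The degree $d$ part of $A[u,v]/\mathfrak J^k$ then has a finite filtration by $\Bbbk[v]$-submodules with factors
$$(F_j/F_{j+1})\otimes_\Bbbk A/\mathfrak c_j.$$
The powers of the ideal of maximal minors of a generic matrix are primary [BV, Chapter 9]. Hence $v_0$ is a nonzerodivisor on $D^j/D^{j+1}$, and so on every factor. ∎

## 3. Degenerating a component

Let $X$ be a cone that spans $E$, with a tree presentation. Call a nonlinear piece *peripheral* if its vertex and its joints together span a proper subspace of its span.

Fix a peripheral piece $Y$, with span $L$, vertex $V$, and codimension $e$ in $L$. Let $W$ be the union of the other pieces, with $I_W=S$ if there are none. Let $s$ be a basis of the linear forms vanishing on $L$.

Choose $0\ne t\in L^*$ vanishing on $V$ and on the joints of $Y$, and put $H=L\cap\{t=0\}$. Choose $p\in Y$ with $t(p)=1$. Then $S=R[t]$, where $R$ is generated by the linear forms vanishing at $p$.

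### Equations

The ideal of $Y$ in $L$ has the form
$$I'+(tb_1+\varphi_1,\dots,tb_e+\varphi_e).$$
Here the $b_j\in R$ are independent linear forms, the $\varphi_j\in R$ are quadrics, and $I'\subset(b_1,\dots,b_e)$ is generated by quadrics in $R$. All are polynomials on $L/V$.

For a quadric this is clear, with $e=1$ and $I'=0$. In the other two cases, normalize the matrix so that its value at $p$ has a single nonzero entry, a 1 in the upper left corner. It becomes
$$M=\begin{pmatrix}t+c&a_1&\cdots&a_e\\ b_0&b_1&\cdots&b_e\end{pmatrix}
\qquad\text{or}\qquad
M=\begin{pmatrix}t+c&a_1&a_2\\a_1&b_1&b_2\\a_2&b_2&b_3\end{pmatrix},$$
with $a_j,b_j,c\in R$. For a scroll, $\varphi_j=cb_j-b_0a_j$, and $I'$ is generated by the minors of the last $e$ columns. In the Veronese case, $I'$ is generated by the minors of the last two rows.

### The choice of $p$

Let $\mathcal L$ be the finite set of linear spaces $\Lambda\subset Y$, with $\Lambda\not\subset V$, that are intersections of some joints and vertices of nonlinear pieces. We impose the following conditions.

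**(G1)** In the quadric case, $b_1$ does not vanish identically on any $\Lambda\in\mathcal L$.

**(G2)** In the scroll case, the second row of $M$ does not vanish identically on any $\Lambda\in\mathcal L$.

**(G3)** In the scroll case, put $U=\{\beta\in\Bbbk^{e+1}:\Bbbk^2\otimes\beta\subset M(L)\}$. For $\Lambda\in\mathcal L$, let $U_\Lambda$ be the span of the rows of the matrices in $M(\Lambda)$. If one of the spaces $U,U_\Lambda$ contains the row space of $M(p)$, then it equals $\Bbbk^{e+1}$.

A general $p$ satisfies these conditions. For (G1), $b_1$ is the polar form of $p$, and $\Lambda$ contains a smooth point of $Y$. For (G2) and (G3), use that $Y$ is irreducible and spans $L$, and that $M$ is 1-generic. As $p$ varies, the column space of $M(p)$ is therefore not constant, and its row space is not confined to a proper subspace.

The conditions depend only on $Y/V$ and on the images in $L/V$ of $p$ and the members of $\mathcal L$. We call data $(X,Y,t,p)$ satisfying them a *degeneration in $E$*.

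### The family

Let $Y'\subset H$ be defined by $I'$, and let $T\subset L$ be defined by $b_1,\dots,b_e$. Then $Y'$ is irreducible, spans $H$, and has minimal degree $e$. The ideal
$$I'+t(b_1,\dots,b_e)=(I',t)\cap(b_1,\dots,b_e)$$
of $Y'\cup T$ in $L$ is unmixed, of codimension $e$ and degree $e+1$. It is contained in the initial ideal of $Y$ with respect to $t$-degree. That initial ideal has the same codimension and degree, so the two are equal.

This has two consequences. First, every equation of $Y$ in $L$ that does not involve $t$ lies in $I'$. In particular,
$$\varphi_jb_l-\varphi_lb_j\in I'.\tag{3}$$
Second, a new variable $\varepsilon$ is a nonzerodivisor modulo the homogenized ideal
$$\mathbf I_Y=(s)+I'+(tb_j+\varepsilon\varphi_j:1\le j\le e)\subset S[\varepsilon].$$

Define $\mathbf I=\mathbf I_Y\cap I_WS[\varepsilon]$. This does not depend on the retraction $E\to L$. By $(*)$, the ideal $I_W$ contains $t$, $I'$ and all $\varphi_j$. The modular law gives
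$$\mathbf I=I'+(tb_j+\varepsilon\varphi_j:1\le j\le e)+\big((s)\cap I_W\big).$$
By the modular law again, $\mathbf I$ specializes to $I_X$ at $\varepsilon=1$, and to $I_{X_0}$ at $\varepsilon=0$, where
$$X_0=Y'\cup T\cup W.$$

The joints of $Y$ lie in $Y'$. So $X_0$ has a tree presentation: replace $Y$ by $Y'$, and attach $T$ to $Y'$ along $T\cap H$. Thus $X_0$ is 2-regular and
$$\delta(X_0)=\delta(X)-1.\tag{4}$$

Call the degeneration *power-flat* if $\varepsilon$ is a nonzerodivisor modulo $\mathbf I^k$ for all $k$. Call it *power-flat at $r\in E$* if this holds in the local ring of $(r,0)\in E\times\mathbb A^1$, or equivalently in its completion $\widehat{\mathcal O}$.

**Proposition 3.1.** *Suppose all degenerations in spaces of dimension less than $n$ are power-flat. Then every degeneration in $E$ is power-flat at every $r\ne0$.*

*Proof.* There are four cases.

**Case 1: $r\notin L$.** Locally $\mathbf I=I_WS[\varepsilon]$, which does not involve $\varepsilon$.

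**Case 2: $r\in L\setminus T$.** Some $b_j(r)$ is nonzero. Invert $b_j$, and replace the variable $t$ by $t'=t+\varepsilon\varphi_j/b_j$. By (3), $\mathbf I_Y=(t',s)+I'$. Also $I_W=(t')+(I_W\cap R)$, because $t,\varphi_j\in I_W$. In these coordinates $\mathbf I$ does not involve $\varepsilon$.

**Case 3: $r\in T$ and $r\notin Y\cap H$.** Then $r\notin W$, so locally $\mathbf I=\mathbf I_Y$. We claim that $Y'\cup T$ is a local complete intersection at $r$.

If $t(r)\ne0$, it coincides with $T$ near $r$. If $t(r)=0$, then $r\notin Y$, so some $\varphi_j(r)\ne0$. The $e-1$ elements (3) with $l\ne j$ then have independent differentials at $r$. They generate $I'$ locally, since $I'$ has codimension $e-1$. Together with $tb_j$ they define $Y'\cup T$ in $L$ near $r$. This proves the claim.

Since $\varepsilon$ is a nonzerodivisor modulo $\mathbf I_Y$, the ideal $\mathbf I$ is also locally generated by a regular sequence. Each $\mathbf I^i/\mathbf I^{i+1}$ is therefore free over $S[\varepsilon]/\mathbf I$ near $(r,0)$. Power-flatness at $r$ follows.

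**Case 4: $r\in T\cap Y\cap H$.** We proceed in four steps.

*Step 1. Replace the other pieces by their tangent cones at $r$.*

The pieces containing $r$ form a subtree $\Gamma_r$. For such a piece $Y_i\ne Y$, let $C_i$ be the tangent space $T_rY_i$ if $Y_i$ is nonlinear and smooth at $r$. Otherwise put $C_i=Y_i$. Every joint of $Y_i$ through $r$ lies in $C_i$. Hence
$$X^r=Y\cup\bigcup C_i$$
has a tree presentation on $\Gamma_r$, with the same joints. Its set $\mathcal L$ is contained in that of $X$. So $(X^r,Y,t,p)$ is a degeneration in the span $E^r$ of $X^r$. Denote its ideal by $\mathbf I_{(r)}$.

Glue the identity of $L$ and retractions $L_i\to\operatorname{span}C_i$, and extend the result to a linear retraction $\pi:E\to E^r$. Let $h$ be the following list of polynomials:

- a basis of the linear forms vanishing on all $L_i$ with $i\in\Gamma_r$;
- for each $i$ with $C_i\ne Y_i$, equations of $Y_i$ in $L_i$ whose differentials at $r$ form a basis of the linear equations of $T_rY_i$ in $L_i$.

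By $(*)$, the equations attached to $i$ vanish on every other $L_j$. For $j\in\Gamma_r$, so do their differentials at $r$. It follows that the differentials of $h$ at $r$ are independent, with common kernel $E^r$. Thus $(\pi,h)$ is étale at $r$.

The locus $h=0$ contains $L$ and all pieces through $r$. After completion at $r$, the map $\pi$ identifies this locus with $E^r$. It is the identity on $L$ and identifies each $Y_i\neq Y$ with $C_i$. Intersecting the corresponding ideals gives
$$\mathbf I\widehat{\mathcal O}=(\mathbf I_{(r)},h)\widehat{\mathcal O}.$$
By (2), it suffices to treat $X^r$. From now on we assume $X=X^r$ and $E=E^r$.

*Step 2. The case $r\in V$.*

Now all pieces, and the form $t$, are invariant under translation by $\Bbbk r$. The degeneration is pulled back from $E/\Bbbk r$, where (G1)–(G3) still hold. It is power-flat by hypothesis.

*Step 3. Local equations when $r\notin V$.*

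Since $t(r)=0$, we have
$$r\notin V+\Bbbk p.\tag{5}$$
The Veronese case cannot occur. Indeed, $b_1(r)=b_2(r)=b_3(r)=0$ and $\operatorname{rank}M(r)\le1$ would make $M(r)$ a multiple of $M(p)$, contradicting (5).

If $W\ne\emptyset$, let $\Lambda$ be the intersection of all joints and of the vertices of all nonlinear pieces other than $Y$. Then $r\in\Lambda$, $\Lambda\in\mathcal L$, and $W+\Lambda=W$.

We find $m\ge1$ and a list $w$ of elements of $I'$ such that, for
$$u=(t,\varphi_1,\dots,\varphi_m),\qquad v=(-\varepsilon,b_1,\dots,b_m),$$
the following hold.

(a) Locally $\mathbf I_Y=(s,w)+D$, where $D$ is generated by the 2-minors of the matrix with rows $u,v$.

(b) The functions $u,w,b_1,\dots,b_m$ on $L$ have independent differentials at $r$.

(c) If $W\neq\emptyset$, then $b_1,\dots,b_m$ are linearly independent on $\Lambda$.

*Quadric.* Take $m=1$ and $w$ empty. Then (a) is clear, and (c) is (G1). If $d_r\varphi_1=-\lambda b_1$ for a scalar $\lambda$, then $r+\lambda p$ is a singular point of $Y$, contradicting (5). This proves (b).

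*Scroll with some $a_j(r)\ne0$.* We may assume $a_1(r)\ne0$. Take $m=1$ and $w_j=a_1b_j-a_jb_1$ for $2\le j\le e$. Modulo $(s)$, the ideal $\mathbf I_Y$ is generated by the minors of the matrix obtained from $M$ by replacing its first column by $(t+\varepsilon c,\varepsilon b_0)^{\mathsf T}$. Since $a_1$ is a unit, the minors involving its column suffice. This gives (a).

The rank condition at $r$ forces $b_0(r)=0$. Hence
$$d_r\varphi_1=c(r)b_1-a_1(r)b_0,\qquad d_rw_j=a_1(r)b_j-a_j(r)b_1.$$
The forms $t,b_0,\dots,b_e$ are independent, so (b) holds.

If $b_1$ vanished on $\Lambda$, the rank condition would force the whole second row to vanish on the dense subset of $\Lambda$ where $a_1\ne0$. This contradicts (G2) and proves (c).

*Scroll with all $a_j(r)=0$.* By (5), $b_0(r)\ne0$. Take $m=e$ and $w$ empty. The identity
$$\varphi_ib_j-\varphi_jb_i=-b_0(a_ib_j-a_jb_i)$$
gives (a).

The matrices $M(p)$ and $M(r)$ span $\Bbbk^2\otimes\beta$, where $\beta=(1,0,\dots,0)$. By (G3), $U=\Bbbk^{e+1}$, so all entries of $M$ are independent. Since $d_r\varphi_j=c(r)b_j-b_0(r)a_j$, we get (b).

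Finally, $\beta\in U_\Lambda$, so $U_\Lambda=\Bbbk^{e+1}$ by (G3). A linear space of matrices of rank at most one has a common row space or a common column space. Hence $M(\Lambda)=\alpha\otimes\Bbbk^{e+1}$, where $\alpha$ is the first column of $M(r)$. Its second entry is $b_0(r)\ne0$, which proves (c).

*Step 4. Reduction to the local model.*

If $W=\emptyset$, then (a), (b), (2) and Lemma 2.1 finish the proof. Assume $W\ne\emptyset$.

Let $\bar u,\bar w\subset L^*$ be the differentials of $u,w$ at $r$. The functions $u,w$ vanish on the joints of $Y$, all of which pass through $r$. So $\bar u,\bar w$ vanish on these joints, and hence on $W$.

By (c), choose $\Lambda'\subset\Lambda$ on which $b_1,\dots,b_m$ are coordinates. Complete $\bar u,\bar w,b_1,\dots,b_m$ to a basis of $L^*$ by forms $z$ vanishing on $\Lambda'$. Since $W+\Lambda'=W$,
$$I_W=(\bar u,\bar w)+\mathfrak b\quad\text{for an ideal }\mathfrak b\subset A=\Bbbk[z,s].$$

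The functions $(u,v,w,z,s)$ are étale coordinates at $(r,0)$. In $\widehat{\mathcal O}$, the inclusion $(u,w)+\mathfrak b\subset I_W$ is an equality, because the completion of $A[v]/\mathfrak bA[v]$ maps isomorphically onto both quotients. Therefore
$$\mathbf I\widehat{\mathcal O}=\big((s,w)+D\big)\cap\big((u,w)+\mathfrak b\big)=(w)+D+(u)(s)+\big((s)\cap\mathfrak b\big).$$
By Lemma 2.1 and (2), $v_0=-\varepsilon$ is a nonzerodivisor modulo every power of this ideal. ∎

**Proposition 3.2.** *Suppose a degeneration is power-flat at all $r\ne0$, and $\operatorname{reg}I_{X_0}^k\le2k$ for all $k$. Then it is power-flat, and $\operatorname{reg}I_X^k\le2k$ for all $k$.*

*Proof.* Give $\varepsilon$ degree 0. Let $\tau$ be the $\varepsilon$-power torsion submodule of $N=S[\varepsilon]/\mathbf I^k$. By hypothesis it has finite length. Since $X$ spans $E$, the ideal $\mathbf I^k$ is zero in degrees below $2k$. Hence so is $\tau$.

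The module $N/\tau$ has no $\varepsilon$-torsion, so $\tau/\varepsilon\tau$ embeds in $N/\varepsilon N=S/I_{X_0}^k$. Its image lies in $H^0_{\mathfrak m}(S/I_{X_0}^k)$, which vanishes in degrees $\ge2k$. Thus $\tau=\varepsilon\tau$, and so $\tau=0$.

There is a second grading on $N$, in which $t$ and $\varepsilon$ have weight 1 and $R$ has weight 0. Take a minimal bigraded free resolution of $N$. Both $\varepsilon$ and $\varepsilon-1$ are nonzerodivisors on $N$. Setting $\varepsilon=0$ gives the minimal resolution of $S/I_{X_0}^k$. Setting $\varepsilon=1$ gives a resolution of $S/I_X^k$ with the same shifts. ∎

## 4. Proof of Theorem A

We prove two statements together, by induction on $n=\dim E$.

- $(\mathrm A_n)$ Every 2-regular cone $X\subset E$ satisfies $\operatorname{reg}I_X^k\le2k$ for all $k$.
- $(\mathrm F_n)$ Every degeneration in $E$ is power-flat.

Both are trivial for $n\le1$. Assume them in smaller dimensions. Then $(\mathrm A_n)$ implies $(\mathrm F_n)$ by Propositions 3.1 and 3.2. We prove $(\mathrm A_n)$ by induction on $\delta(X)$. Put $I=I_X$, and take a tree presentation by irreducible components.

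**Reductions.** If $X$ does not span $E$, apply (2) and the inductive hypothesis in its span. Here $S/I^k$ is finite over the coordinate ring of the span, so its regularity can be computed over that ring. If $X$ is invariant under translation by a nonzero subspace, pass to the quotient. If $X$ spans $E$ and has a peripheral piece, apply (4) and Propositions 3.1 and 3.2.

So assume that $X$ spans $E$, is invariant under no nonzero subspace of translations, and has no peripheral piece.

A nonlinear piece with at most one joint is peripheral, because the sum of its vertex and its joint is a linear space contained in it. Hence the tree has at least two nodes, and all leaves are linear.

We claim that *the intersection of the leaves is zero*. Suppose $r\ne0$ lies in all leaves. Every edge separates two leaves, so $r$ lies in every joint. If a nonlinear piece $Y$ were smooth at $r$, its vertex and joints would lie in $T_rY$, and $Y$ would be peripheral. Thus $r$ lies in the vertex of every nonlinear piece, and $X+\Bbbk r=X$. This is a contradiction.

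Consequently the ideals of the leaves add up to $\mathfrak m$. We now use induction on $k$. Put
$$N=H^0_{\mathfrak m}(S/I^k)=(I^k)^{\rm sat}/I^k.$$

**The ideal of each leaf annihilates $N_{2k-1}$.** Let $Y$ be a leaf, with ideal $Q$. Choose a linear form $t$ vanishing on the other components but not on $Y$, and choose $p\in Y$ with $t(p)=1$. Write $S=R[t]$ as before. Then $Q$ is generated by linear forms in $R$.

The cone $X\cap\{t=0\}$ has a tree presentation, obtained by replacing $Y$ with $Y\cap\{t=0\}$. Let $I''\subset R$ be its ideal. Then $I''\subset Q$ and
$$I=(I'',t)\cap Q=I''S+tQ.$$
So $I^k$ and its saturation are homogeneous in $t$, and
$$I^k\cap R=(I'')^k,\qquad I^k\cap(t)\subset tI^{k-1}.$$

Let $f\in(I^k)^{\rm sat}$ have degree $2k-1$. Write $f=f_0+tg$ with $f_0\in R$. Both summands lie in $(I^k)^{\rm sat}$.

The element $f_0$ lies in the saturation of $(I'')^k$ in $R$. By $(\mathrm A_{n-1})$, we get $R_1f_0\subset(I'')^k$, and hence $Qf_0\subset I^k$.

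The element $g$ lies in $(I^{k-1})^{\rm sat}$ and has degree $2k-2$. By induction on $k$, it lies in $I^{k-1}$; this is trivial for $k=1$. Hence $Qtg\subset I^k$.

Thus $Qf\subset I^k$. Summing over the leaves gives
$$\mathfrak mN_{2k-1}=0.\tag{6}$$

**A hyperplane section.** Let $\ell$ be a general linear form, and let $\bar I$ be the image of $I$ in $S/(\ell)$. It is generated by quadrics, and $\operatorname{reg}\bar I\le2$ by (1). A general hyperplane section of a reduced projective scheme is reduced. So $\mathfrak r=\sqrt{\bar I}$ is 2-regular, and $\bar I=\mathfrak r_{\ge2}$.

Since $\mathfrak r$ is generated in degrees at most 2, we have $\bar I^k=(\mathfrak r^k)_{\ge2k}$. By $(\mathrm A_{n-1})$,
$$\operatorname{reg}\bar I^k\le2k.\tag{7}$$

Let $f\in(I^k)^{\rm sat}$ have degree $j\ge2k$. By (7), its image modulo $\ell$ lies in $\bar I^k$. Thus $f\equiv\ell g\pmod{I^k}$ for some $g$. Since $\ell$ is a nonzerodivisor modulo $(I^k)^{\rm sat}$, we have $g\in(I^k)^{\rm sat}$. Hence $N_j=\ell N_{j-1}$ for all $j\ge2k$.

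Together with (6), this gives $N_j=0$ for $j\ge2k$. Now (1) and (7) give $\operatorname{reg}I^k\le2k$. ∎

## 5. Cover ideals of chordal graphs

In this section $\Bbbk$ is arbitrary, $G$ is a chordal graph on $[n]$, and $J=J(G)$. The letters $C,C'$ denote maximal cliques. We identify subsets of $[n]$ with their indicator vectors, and write
$$a(B)=\sum_{v\in B}a_v,\qquad \mathbf k=(k,\dots,k),\qquad P_k=\{a\in\mathbb N^n:a(C)\le k\text{ for all }C\}.$$

The maximal cliques are the nodes of a tree in which the cliques containing any given vertex form a subtree [G]. Fix such a tree and a root. Let $\operatorname{top}(v)$ be the clique containing $v$ that is nearest the root.

**Lemma 5.1.** *Every $a\in P_k$ is a sum $A_1+\dots+A_k$ of independent sets with the following property. If $C'$ is equal to $C$ or is an ancestor of $C$, and $a(C\cup C')\ge k$, then every $A_j$ meets some clique on the path from $C'$ to $C$.*

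*Proof.* Replace each vertex $v$ by $a_v$ tokens. We colour the tokens with $k$ colours, working down from the root. Each node receives an ordered list of the colours from its parent. The root receives an arbitrary list.

At a node $C$, the tokens shared with the parent are already coloured. Give the remaining tokens of $C$ the earliest distinct colours in the list that are not yet used on $C$. Then move all colours used on $C$ to the end of the list, keeping the order of the others.

Tokens in a clique get distinct colours. So the colour classes give independent sets $A_j$ with sum $a$.

Fix $C'$, and descend along a path from it. We claim that after each node is processed, the colours not yet seen on the path form an initial segment of the list. We also claim that there are $\max(0,k-a(B))$ of them, where $B$ is the union of the cliques on the path so far. Both claims hold at $C'$. They persist because the new tokens at the next node lie outside $B$ and take the unseen colours first. The stated property follows. ∎

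Vertex covers are the complements of independent sets. Hence, for $0\le a\le\mathbf k$,
$$x^{\mathbf k-a}\in J^k\iff a\in P_k.\tag{8}$$
The minimal generators of $J^k$ correspond to the maximal elements of $P_k$.

### Proof of Theorem B

Let $G$ have vertices $y_i,u_i,t_i$ for $i\in\mathbb Z/4$, and edges
$$y_1y_3,\qquad y_iy_{i+1},\quad u_iy_i,\quad u_iy_{i+1},\quad u_it_i\qquad(i\in\mathbb Z/4).$$
Eliminating the $t_i$, then the $u_i$, then $y_2,y_4,y_1,y_3$ is a perfect elimination order. So $G$ is chordal. Its maximal cliques are
$$\{u_i,t_i\},\qquad\{u_i,y_i,y_{i+1}\},\qquad\{y_1,y_2,y_3\},\qquad\{y_1,y_3,y_4\}.$$

Fix $k\ge2$. Let $w$ take the value $k-1$ on each $u_i$, the value 1 on each $t_i$, and the value 0 on each $y_i$. Using the vertex names as variables, put
$$\mu=x^{\mathbf k-w}=\prod_iy_i^ku_it_i^{k-1},\qquad\deg\mu=8k.$$

For $a\in\mathbb N^{12}$, we have $w+a\in P_k$ exactly when $a$ is supported on the $y_i$ and $a_{y_i}+a_{y_{i+1}}\le1$ for all $i$. The last two cliques impose nothing further, because $k\ge2$.

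By (8), the only monomials of degree $8k-2$ in $J^k$ that divide $\mu$ are
$$\mu/(y_1y_3)\quad\text{and}\quad\mu/(y_2y_4).$$
Their least common multiple is $\mu$. The Betti numbers of a monomial ideal in multidegree $\mu$ depend only on the generators dividing $\mu$. So the ideal generated by $(J^k)_{8k-2}$ has a minimal first syzygy of degree $8k$. Its resolution is not linear. ∎

### Proof of Theorem C

A graph is strongly chordal if and only if its incidence matrix of maximal cliques and vertices is totally balanced [F]. The rows and columns of such a matrix can be ordered to avoid the submatrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ [HKS]. So we may number the vertices in such a way that, for each $u$, the sets
$$C_{\ge u}=\{v\in C:v\ge u\}\qquad(C\ni u)$$
form a chain. We use the greedy exchange idea of [HKS].

Order the maximal elements of $P_k$ in decreasing lexicographic order. Suppose $b$ precedes $a$, and let $u$ be the first coordinate where they differ. Thus $b_u>a_u$.

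Since $a$ is maximal, some $C\ni u$ has $a(C)=k$. Among these choose one with $C_{\ge u}$ smallest. Since $b(C)\le a(C)$, there is $v\in C$ with $v>u$ and $a_v>b_v$.

By the chain condition, every $C'\ni u$ with $a(C')=k$ contains $v$. Hence $a+\mathbf e_u-\mathbf e_v\in P_k$. Choose a maximal element $a'\ge a+\mathbf e_u-\mathbf e_v$ of $P_k$. Then $a'$ precedes $a$, and
$$(x^{\mathbf k-a'}):x^{\mathbf k-a}=(x_v)\supset(x^{\mathbf k-b}):x^{\mathbf k-a}.$$
Thus $J^k$ has linear quotients on its minimal generators. It is componentwise linear by [HH, Theorem 8.2.15]. ∎

### Proof of Theorem D

If $A$ is a maximal independent set, then $kA$ is maximal in $P_k$. So $J^k$ has a minimal generator of degree $kd$, and $\operatorname{reg}J^k\ge kd$. The reverse inequality follows from a multigraded statement.

**Proposition 5.2.** *If $\beta_{i,b}(J^k)\ne0$, then $x^b$ is the product of $k$ minimal generators of $J$ and a squarefree monomial of degree $i$.*

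*Proof.* The monomial $x^b$ is a least common multiple of generators, so $b=\mathbf k-w$ with $w\ge0$. By (8) and the formula for multigraded Betti numbers [MS, Theorem 1.34], we have $\widetilde H_{i-1}(\Delta;\Bbbk)\ne0$, where
$$\Delta=\{F\subset[n]:w+F\in P_k\}.$$
We find $F\in\Delta$ with $|F|=i$ such that $w+F$ is a sum of $k$ *maximal* independent sets. This suffices, since $b=(\mathbf k-w-F)+F$.

We maintain disjoint sets $F\in\Delta$ and $Z\subset[n]$, both initially empty. We require that the complex
$$\Delta(F,Z)=\{B\subset[n]\setminus(F\cup Z):F\cup B\in\Delta\}$$
has nonzero reduced homology in degree $i-|F|-1$. Call its vertices *live*. Define the *slack* of a clique by $\sigma(C)=k-(w+F)(C)$.

By the exact homology sequence for deletion and link, any given live vertex can be put into one of $Z$ and $F$ while preserving the requirement. Call this *processing* the vertex.

We work in rounds. To begin a round, choose a live vertex $u$ with $\operatorname{top}(u)$ as far from the root as possible. Any live vertex $v$ that shares a clique $C$ with $u$ belongs to $\operatorname{top}(u)$. Indeed, $\operatorname{top}(u)$ lies on the path from $C$ to $\operatorname{top}(v)$.

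As long as $u$ is live, some maximal clique contains $u$ and another live vertex. Otherwise $\Delta(F,Z)$ would be a cone with apex $u$. Among such cliques choose $C$ of least slack, and process a live vertex $v\in C\setminus\{u\}$.

The round ends when $u$ is no longer live. This happens when a vertex $v^*$ is put into $F$ and a clique $C^*\ni u,v^*$ reaches slack zero. Continue with new rounds until no vertex is live. Then $\Delta(F,Z)=\{\emptyset\}$, so $|F|=i$.

Put $a=w+F$, and write $a=A_1+\dots+A_k$ as in Lemma 5.1. It remains to show that every vertex $v$ lies in, or has a neighbour in, each $A_j$.

If $v$ was never processed, then $v$ lies in a clique $C$ with $a(C)=k$. Every $A_j$ meets this clique.

Otherwise, suppose $v$ was processed in the round of $u$, using the clique $C$. Let $\sigma$ denote the slack just before $v$ was processed. At that moment $v^*$ was still live, so $C^*$ was eligible and $\sigma(C)\le\sigma(C^*)$. From that moment to the end of the round, at least $\sigma(C^*)$ vertices were added to $F$. All of them lie in $\operatorname{top}(u)$. Hence
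$$a\big(C\cup\operatorname{top}(u)\big)\ge k-\sigma(C)+\sigma(C^*)\ge k.$$

By Lemma 5.1, every $A_j$ meets a clique on the path from $\operatorname{top}(u)$ to $C$. Both ends of this path contain $v$, so all its cliques do. Thus $v$ lies in $A_j$ or has a neighbour in it, and every $A_j$ is maximal. ∎

Proposition 5.2 gives $|b|-i\le kd$ whenever $\beta_{i,b}(J^k)\neq0$. This completes the proof of Theorem D.
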